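\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathcal{P}}
\newcommand{\lfp}{\operatorname{lfp}}
\newcommand{\Sweep}{\textsc{Sweep}}
\newcommand{\Lift}{\textsc{Lift}}
\newcommand{\goal}{\mathit{goal}}

\title{Knowledge Compilation of Logic Programs\\
into Circuits of Near-Quadratic Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bogaerts and Van den Broeck showed that every logic program under the
parametrised well-founded semantics compiles into an equivalent Boolean circuit
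of polynomial size. For a program of size $m$ with $n$ defined atoms, their
construction uses $O(n^2m)$ gates, while $O(nm)$ gates suffice for
\emph{positive} programs. In this paper, we close this gap up to logarithmic
factors: $O(nm\log^2 m)$ gates suffice for \emph{every} program. The well-founded
model need not be two-valued, and $n$ can be replaced by the size of any nonempty
set of atoms that meets all dependency cycles.

We also prove two lower bounds. For programs with black-box external atoms, our
bound is optimal up to polylogarithmic factors, for all $n$ and $m$. For ordinary
positive programs, monotone circuits can require $m^{2-\varepsilon}$ gates.
\end{abstract}

\section{Introduction}

Knowledge compilation translates a knowledge base once, so that many queries can
later be answered on the translation \citep{DM02}. Every later step pays for the
size of that translation. For logic programs, the first task of a compiler is to
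eliminate recursion. The result can then be handed to propositional tools, such
as the weighted model counters behind ProbLog \citep{Fierens15}.

One way to eliminate recursion is to add auxiliary variables that guess an order
of derivation, together with constraints that check the guess \citep{Janhunen04}.
Another is to build a circuit that \emph{computes} the defined atoms from the
parameters. For a positive program of size $m$ with $n$ defined atoms, $n$ copies
of the immediate consequence operator form such a circuit, with $O(nm)$ gates.
This unrolling underlies the compiler of \citet{Vlasselaer15} and the provenance
circuits of \citet{Deutch14}. Later work has studied its depth \citep{FKR25}, its
effect on treewidth \citep{EHK21}, and cyclic circuits for stratified programs
\citep{ABMS19}.

\citet{BV15} extended the second approach to programs with negation, by executing
a well-founded induction symbolically. Their Theorem~5.1 states that the
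resulting circuit has polynomial size, and its proof gives $O(n^2m)$ gates. The
following program, with parameter $e$, shows where the extra factor comes from.
\[
\PP_0=\left\{\begin{array}{lll}
a\leftarrow\neg c. & b\leftarrow a. & c\leftarrow\neg d.\\
a\leftarrow b. & b\leftarrow e. & d\leftarrow d.
\end{array}\right\}
\]
A first least fixpoint computation finds that $d$ is unfounded. This makes $c$
true and removes a support of $a$. A second one is then needed to find that $a$
and $b$ are unfounded unless $e$ holds. In general, there can be order $n$ such
computations, with order $n$ operator applications each.

To our knowledge, $O(n^2m)$ has remained the best bound for general programs. The
well-founded model can be computed in time $O(nm)$ on a random access machine
\citep{VG93,LT01}. However, a circuit has no random access, and scanning the
memory at every step costs about $nm^2$ gates. Nor is a better schedule of
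operator applications likely to help: evaluating two nested fixpoints of a
black-box operator takes $\Omega(n^2/\log n)$ calls \citep{Parys13}.

In this paper, we construct circuits with $O(nm\log^2m)$ gates. For $m=O(n)$,
this takes the bound from cubic to near-quadratic. The idea is to carry
information from one fixpoint computation to the next. We record for each atom a
lower bound on the stage at which it can be derived. These bounds only grow, and
they tell us \emph{when} an atom next has to be examined. That is enough to
replace random access by a priority queue, and priority queues have small
circuits.

The ingredients have a history. Levels that only grow go back to \citet{ES81} and
to the progress measures of \citet{Jur00}. Sending values to the time at which
they are needed is the time-forward processing of \citet{Chiang95}. Priority
queues with a fixed access pattern are due to \citet{Toft11}, and \citet{TV24}
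obtained optimal ones from selection. What we add is a way to organise the whole
well-founded computation so that a priority queue is the only dynamic memory it
needs.

Summarised, our contributions are the following.
\textit{(i)}~We compile every program with a feedback set of $k\le n$ atoms into
$O((k+1)m\log^2m)$ gates (Theorem~\ref{thm:main}).
\textit{(ii)}~We extend this to every approximator given by a circuit in negation
normal form (Corollary~\ref{cor:aft}).
\textit{(iii)}~We prove a lower bound that matches up to polylogarithmic factors
when programs may use black-box external atoms (Theorem~\ref{thm:blackbox}).
\textit{(iv)}~We prove that monotone circuits need $km^{1-\varepsilon}$ gates for
ordinary positive programs (Theorem~\ref{thm:monotone}).
We do not prove a superlinear lower bound for unrestricted circuits and ordinary
programs. All proofs are in Appendix~\ref{app}.

\section{Preliminaries}

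\subsection{Lattices and Approximation Fixpoint Theory}

We use approximation fixpoint theory \citep{DMT00} on a finite lattice $L$. The
\emph{precision order} on $L^2$ is given by $(x,y)\le_p(x',y')$ if $x\le x'$ and
$y'\le y$. An \emph{approximator} is, for our purposes, a $\le_p$-monotone map
$A:L^2\to L^2$ with $A(x,y)_2=A(y,x)_1$. Put
\[
U(x)=\lfp\bigl(A(x,\cdot)_2\bigr)=\lfp\bigl(A(\cdot,x)_1\bigr).
\]
The operator $U$ is antitone. The \emph{well-founded fixpoint} of $A$ is the pair
$(x^*,y^*)$ with $x^*=\lfp(U\circ U)$ and $y^*=U(x^*)$. It satisfies
$x^*=U(y^*)$, $x^*\le y^*$ and $A(x^*,y^*)=(x^*,y^*)$.

\subsection{Logic Programming}

The atoms of a \emph{parametrised program} $\PP$ are divided into parameters
$\Sigma_p$ and defined atoms $\Sigma_d$. A rule has a defined atom as its head and
a conjunction of literals as its body. A program is \emph{positive} if it has no
negative literals. We write $n=|\Sigma_d|$. The \emph{size} $m$ of $\PP$ is $n$
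plus the number of rules plus the total length of their bodies. We assume
$m\ge2$.

We also allow bodies to contain \emph{external atoms} $G(b_1,\dots,b_\lambda)$, a
simple case of those studied by \citet{AEF13}. Each $b_i$ is an atom or a truth
constant, and $G:\{0,1\}^\lambda\to\{0,1\}$, with $\lambda\ge2$, is a monotone
function that is not revealed to the compiler. An external atom has length
$\lambda$. A program without external atoms is \emph{ordinary}, and for such
programs we put $\lambda=2$.

Fix $I\subseteq\Sigma_p$. For $x,y\subseteq\Sigma_d$, let $\Psi(x,y)_1$ be the set
of heads of rules whose body is true when parameters are read from $I$, negated
defined atoms from $y$, and all other occurrences of defined atoms from $x$. With
$\Psi(x,y)_2=\Psi(y,x)_1$, this is Fitting's approximator. Its well-founded
fixpoint is the \emph{well-founded model} for $I$: the atoms in $x^*$ are true,
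those outside $y^*$ are false, and the others are unknown. For a positive program,
$x^*=y^*$ is the least model. Following \citet{DV07}, we write
$J\models_{\mathit{wf}}\PP$ if $x^*=y^*=J\cap\Sigma_d$ for $I=J\cap\Sigma_p$.

The \emph{dependency graph} on $\Sigma_d$ has an edge from $q$ to $p$ if $q$
occurs in the body of a rule for $p$. A \emph{feedback set} is a set
$F\subseteq\Sigma_d$ that meets every cycle, loops included. We write $k=|F|$. The
choice $F=\Sigma_d$ is always available.

\subsection{Circuits}

Circuits are acyclic. They consist of binary $\wedge$- and $\vee$-gates,
$\neg$-gates and constants. For programs with external atoms, they may also
contain $G$-gates. A circuit is \emph{monotone} if it has no $\neg$-gates.

\begin{definition}
A circuit with inputs $\Sigma_p$ and outputs $t_p,u_p$ for $p\in\Sigma_d$
\emph{compiles} $\PP$ if, for every $I$ and every monotone $G$, the output $t_p$
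is true exactly when $p\in x^*$, and $u_p$ is true exactly when $p\in y^*$.
\end{definition}

We use three published results.
\begin{description}
\item[Selection] \citep[Corollary~1.3]{ALS21}. For $r\le M$ and $w\ge\log M$,
there is a circuit with $O(Mw)$ gates that outputs the $r$ smallest of $M$ given
$w$-bit words.
\item[Nonblocking networks] \citep{Cantor71}. For every power of two $T\ge2$,
there is a directed acyclic graph with $T$ sources (\emph{inputs}), $T$ sinks
(\emph{outputs}), $O(T\log^2T)$ vertices and edges, and depth $O(\log T)$, with
the following property. Given any vertex-disjoint paths from inputs to outputs,
every unused input can be joined to every unused output by a path disjoint from
them.
\item[Sunflowers] \citep{ER60}. Among more than $s!(r-1)^s$ distinct sets of size
$s$, there are $r$ whose pairwise intersections all equal one set, the
\emph{core}. The remainders of these $r$ sets are called \emph{petals}.
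\end{description}
The last two are needed only for the lower bounds.

\section{Algebraical Theory}

In this section, we isolate two quantities that move in only one direction during
a well-founded computation: the precision of the current pair, and the stages at
which atoms become derivable. We fix $\PP$, a feedback set $F$ and an
interpretation $I$ of the parameters.

\subsection{Rounds}

Call a pair \emph{sound} if $(x,y)\le_p(x^*,y^*)$. The following holds for every
approximator $A$.

\begin{proposition}\label{prop:sound}
Let $(x,y)$ be sound. Then $A(x,y)$ is sound and $y^*\le U(x)$. If moreover
$A(x,y)_1\le x$ and $y\le U(x)$, then $(x,y)=(x^*,y^*)$.
\end{proposition}

\begin{definition}
The procedure $\Sweep(x,y)$ visits the atoms outside $F$ in a topological order of
the dependency graph without $F$, and then the atoms of $F$. When it visits $p$,
it adds $p$ to $x$ if $p\in\Psi(x,y)_1$, and removes $p$ from $y$ if
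$p\notin\Psi(x,y)_2$, using the current values of $x$ and $y$. A \emph{round} maps
$(x,y)$ to $(x',y'\cap U(x'))$, where $(x',y')=\Sweep(x,y)$.
\end{definition}

A sweep takes $O(m)$ gates. Progress can be measured on $F$ alone.

\begin{proposition}\label{prop:round}
Sweeps and rounds map a sound pair to a sound pair that is at least as precise. If
a round applied to a sound pair changes neither $x\cap F$ nor $y\cap F$, it
returns $(x^*,y^*)$.
\end{proposition}

Hence $k+1$ rounds suffice. The expensive part of a round is $U(x')$.

\subsection{Levels}

We represent the operator $\Psi(x,\cdot)_2$ by a cyclic \emph{network} with
$N=O(m)$ nodes. Each occurrence of a constant, a parameter literal or a negated
defined atom is a node without inputs. Its value is determined by $I$ and $x$; in
particular, the node for $\neg q$ is true if $q\notin x$. Each external atom is a
$G$-node. The disjunction of the bodies for $p$ is built from binary $\wedge$- and
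$\vee$-nodes, with constants for empty conjunctions and disjunctions. It feeds an
identity node called $p$. A binary tree of identity nodes carries $p$ to its
unnegated occurrences.

Thus every node $v$ applies a monotone function $f_v$ to at most $\lambda$ inputs
and has at most two outgoing edges. The atoms that are true in the least fixpoint
of the network form $U(x)$. Let $\delta(v)=1$ if $v\in F$, and $\delta(v)=0$
otherwise. Every cycle passes through $F$, so we can number the nodes $1,\dots,N$
such that $u<v$ for every edge $(u,v)$ with $\delta(u)=0$.

\begin{definition}
Put $V_{-1}(v)=0$. For $t\ge0$ and a node $v$ with inputs $u_1,\dots,u_r$, put
\[
V_t(v)=f_v\bigl(V_{t-\delta(u_1)}(u_1),\dots,V_{t-\delta(u_r)}(u_r)\bigr).
\]
The \emph{level} $L_x(v)$ is the least $t\le k$ with $V_t(v)=1$, or $k+1$ if there
is none.
\end{definition}

\begin{proposition}\label{prop:levels}
The values $V_t(v)$ are nondecreasing in $t$, and
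$U(x)=\{p\in\Sigma_d\mid L_x(p)\le k\}$. If $x\subseteq x'$, then $L_x\le L_{x'}$
pointwise.
\end{proposition}

\begin{example}\label{ex:levels}
The program $\PP_0$ has the feedback set $\{b,d\}$. For $x=\emptyset$, the levels
of $a,b,c,d$ are $0,0,0,3$. For $x=\{c\}$, they are $1,0,0,3$ if $e$ is true, and
$3,3,0,3$ if $e$ is false. Level $3$ marks the unfounded atoms.
\end{example}

Over all rounds together, the sum of the levels can increase by at most $(k+1)N$.
Our aim is to pay only for these increases, plus $O(N)$ operations per round.

\section{Queue-Based Knowledge Compilation}

We now define a procedure $\Lift_x(\ell)$ that improves a lower bound
$\ell:\{1,\dots,N\}\to\{0,\dots,k+1\}$ on $L_x$. It examines node $v$ for the first
time at time $\ell(v)$, and again at each later time until $v$ becomes true. A
node that becomes true must inform its successors without looking them up. It can
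do so because it carries their names and their lower bounds with it.

The procedure keeps a multiset of \emph{words}
\[
(\mathit{flag},\ t,\ v,\ \mathit{kind},\ \mathit{mask},\ \mathit{data}),
\]
ordered lexicographically. The flag is \emph{open} or \emph{closed}, and the kind
is \emph{message} or \emph{record}, in both cases in this order. The pair $(t,v)$
of a time and a node is the \emph{name} of the word. The mask has one bit for each
input of $v$. A word is \emph{active} if it is open and $t\le k$. Active words
precede all others.

Initially, there is one open record for each node $v$, with name $(\ell(v),v)$ and
zero mask. Its data consist of the type of $f_v$ (its value, if $v$ has no inputs),
the bit $\delta(v)$, and a triple $(v',j,\ell(v'))$ for each edge from $v$ to the
$j$-th input of a node $v'$. There is also a \emph{register} that holds a name and
a mask, initially zero.

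\begin{definition}\label{def:lift}
A \emph{step} removes the least word. If this word is not active, it is put back.
Otherwise, let $(t,v)$ be its name, and do the following.
\begin{enumerate}
\item If the register holds a different name, clear its mask. Store $(t,v)$ in the
register, and set in its mask all bits that are set in the mask of the word.
\item If the word is a record, \emph{test} $v$ by applying $f_v$ to the mask in
the register.
\begin{itemize}
\item If the result is $0$, reinsert the record with time $t+1$ and with this
mask.
\item If the result is $1$, then $v$ \emph{fires}. Reinsert the record as closed,
with time $t$. For each triple $(v',j,\ell(v'))$ in its data, insert an open
message with name $(\max\{\ell(v'),t+\delta(v)\},v')$ and only bit $j$ set.
\end{itemize}
\end{enumerate}
The procedure $\Lift_x(\ell)$ performs $s$ steps, where $s$ is the least power of
two with $s\ge4N$. It returns the map that sends each node to the time in its
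record.
\end{definition}

In $\Lift$, the number of steps is fixed in advance, so the procedure may be
interrupted before it finds the levels. In that case it has made substantial
progress.

\begin{proposition}\label{prop:lift}
Let $\ell\le L_x$ and $\ell'=\Lift_x(\ell)$. Then $\ell\le\ell'\le L_x$. Moreover,
$\ell'=L_x$ or $\sum_v\ell'(v)\ge\sum_v\ell(v)+N$.
\end{proposition}

\begin{example}[Example~\ref{ex:levels} continued]
Let $e$ be true, and run $\Lift_{\{c\}}$ from $\ell=L_\emptyset$. The atoms $b$ and
$c$ fire at their first test. The atom $a$ fails at time $0$ and fires at time
$1$. The atom $d$ is not tested at all.
\end{example}

It remains to turn the queue into a circuit. The next lemma is a circuit version
of the selection-based queue of \citet{TV24}, arranged as a recursion in the style
of \citet{PF79}. It rests on the fact that the next $r$ steps need only the $r$
smallest words now present.

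\begin{lemma}\label{lem:queue}
Let $s$ be a power of two and $w\ge\log(3s)$. Suppose a step removes the least
word from a multiset of $w$-bit words, updates a register and inserts three words.
Suppose a circuit with $c$ gates computes the new register and the three words
from the old register and the removed word. Then the result of $s$ steps on a
multiset of $s$ words is computed by a circuit with $sc+O(sw\log(2s))$ gates.
\end{lemma}

\begin{proposition}\label{prop:liftsize}
The map $(I,x,\ell)\mapsto\Lift_x(\ell)$ is computed by a circuit with
$O(m(\lambda+\log m)\log m)$ gates.
\end{proposition}

\section{Algorithms}

\subsection{Exact Knowledge Compilation}

Our circuit is a stack of identical \emph{layers}. A layer transforms a triple
$(x,y,\ell)$ by three assignments:
\[
(x,y):=\Sweep(x,y);\qquad
\ell:=\Lift_x(\ell);\qquad
y:=\{p\in y\mid \ell(p)\le k\}.
\]
The first layer receives $(\emptyset,\Sigma_d,0)$. By Proposition~\ref{prop:lift},
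every layer either completes a round or raises the sum of the lower bounds by $N$.
Which of the two happens depends on the parameters, but the circuit does not need
to know. This gives our main result.

\begin{theorem}\label{thm:main}
Let $\PP$ be a parametrised program of size $m$ with a feedback set of $k$ atoms.
A stack of $2k+2$ layers compiles $\PP$. It has
\[
O\bigl((k+1)\,m\,(\lambda+\log m)\log m\bigr)
\]
gates. In particular, every ordinary program with $n$ defined atoms is compiled by
a circuit with $O(nm\log^2m)$ gates. For every interpretation $J$,
\[
J\models_{\mathit{wf}}\PP\quad\text{if and only if}\quad
J\models\bigwedge_{p\in\Sigma_d}(p\Leftrightarrow t_p)\wedge(p\Leftrightarrow u_p).
\]
\end{theorem}

The selection circuits depend only on $m$ and $\lambda$, and the rest of the
circuit can be written down from $\PP$ and $F$ in polynomial time. Replacing the
selection circuits by the sorting networks of \citet{Batcher68} gives an entirely
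elementary construction, at the price of a further factor $\log^2m$.

Auxiliary atoms that create no new cycles do not enlarge the feedback set. The
theorem therefore reaches beyond normal rules, for instance to nested bodies under
Kleene's valuation.

\begin{corollary}\label{cor:aft}
Let $A$ be an approximator on the subsets of an $n$-element set, depending on
parameters. Suppose that $A(x,y)_1$ is computed by a monotone circuit with
$m\ge\max\{n,2\}$ gates from the parameter literals, the bits of $x$ and the
negated bits of $y$. Then the well-founded fixpoint of $A$ is computed from the
parameters by a circuit with $O(nm\log^2m)$ gates.
\end{corollary}

\subsection{Approximate Knowledge Compilation}

Like the algorithm of \citet{BV15}, our construction can be stopped early.

\begin{proposition}\label{prop:anytime}
Let $(x_j,y_j,\ell_j)$ be the output of the $j$-th layer. For every $I$, we have
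$\ell_j\le L_{x_j}$ and $(x_j,y_j)\le_p(x_{j+1},y_{j+1})\le_p(x^*,y^*)$.
\end{proposition}

Under any distribution on the parameters, the probability that $p$ is true thus
lies between the probabilities of $p\in x_j$ and of $p\in y_j$. These bounds never
get worse as layers are added.

\section{Lower Bounds}

Can the product of the number of atoms and the program size be avoided? We show
that it cannot in two settings, even for positive programs.

\subsection{External Atoms}

The first setting is exactly that of Theorem~\ref{thm:main}. The circuit is
unrestricted, but it has to be correct for every external function.

\begin{theorem}\label{thm:blackbox}
For all sufficiently large $m$ and all $1\le n\le m$, there is a positive program
with at most $n$ defined atoms, size at most $m$ and $\lambda=O(\log m)$, such that
every circuit that compiles it has $\Omega(nm/\log^{13}m)$ gates.
\end{theorem}

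For these programs, Theorem~\ref{thm:main} gives $O(nm\log^2m)$ gates. The
worst-case size in this setting is therefore $nm$ up to polylogarithmic factors,
with or without negation.

The hard program passes a token around a network and reads a memory at addresses
that $G$ reveals one at a time. That cyclic circuits can access memory in this way
was discovered by \citet{HKO23}; see also \citet{Heath23}. We show that an acyclic
circuit has to scan almost the whole memory for each read. The argument cuts the
circuit into segments, as in \citet{BC82}, and uses compression, as in the study
of memory-hard functions \citep{Alwen17}.

\subsection{Monotone Circuits}

The second setting has no external atoms, but restricts the circuit. On positive
programs, unrolling the immediate consequence operator gives monotone circuits,
and $k+1$ sweeps give $O((k+1)m)$ gates. No monotone construction does much
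better.

\begin{theorem}\label{thm:monotone}
Let $\varepsilon>0$. For all sufficiently large $m$ and all $1\le k\le m$, there
is an ordinary positive program of size at most $m$, with a feedback set of at
most $k$ atoms and an atom $\goal$, such that every monotone circuit that computes
$\goal$ from the parameters has at least $km^{1-\varepsilon}$ gates.
\end{theorem}

For $k=m$, this separates cyclic from acyclic monotone circuits almost
quadratically. The proof uses the approximation method of \citet{Razborov85}, on a
program related to the generation function of \citet{RM99}. Its adversary argument
is in the spirit of the lifting theorem of \citet{GGKS18}. The additional step is
to hide the order in which the parts of the program are used. A circuit must then
provide for all orders at once.

\subsection*{Discussion}

The ideal statement would be that ordinary programs need $\Theta(nm)$ unrestricted
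gates in the worst case. We fall short of it in two ways. First, our upper bound
has a factor $\log^2m$: one logarithm for the length of a word and one for the
queue. Second, each of our lower bounds restricts the model. A lower bound of
$m^{1+\varepsilon}$ without such a restriction would be a superlinear circuit
lower bound for a polynomial-time problem, which is a long-standing open problem.

Our circuits also use negation to compare and route words, even on positive
programs. Theorem~\ref{thm:monotone} therefore does not apply to them. We do not
know whether near-quadratic size can be reached for general programs by circuits
that are monotone in separate inputs for ``true'' and ``possible''.

\section{Conclusion}

We reduced the size of the circuits that compile a logic program under the
well-founded semantics from $O(n^2m)$ to $O(nm\log^2m)$. Up to logarithmic factors,
this equals both the bound for positive programs and the running time of the
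alternating fixpoint algorithm. It is optimal up to polylogarithmic factors in the
presence of black-box external atoms. Our results concern general Boolean
circuits, and we have not implemented the construction. Whether levels also help
when compiling into tractable languages such as SDDs is a topic for future work.

\appendix
\section{Proofs}\label{app}

\subsection{The Upper Bound}

\begin{proof}[Proof of Proposition~\ref{prop:sound}]
Monotonicity gives $A(x,y)\le_pA(x^*,y^*)=(x^*,y^*)$, and $x\le x^*$ gives
$y^*=U(x^*)\le U(x)$.

If $A(x,y)_1\le x$, then $x$ is a prefixpoint of $A(\cdot,y)_1$, so $U(y)\le x$.
If also $y\le U(x)$, then $U(U(x))\le U(y)\le x$. So $x$ is a prefixpoint of
$U\circ U$, and $x^*\le x$. By soundness $x=x^*$, and then
$y^*\le y\le U(x^*)=y^*$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:round}]
The set $x$ only grows and $y$ only shrinks. Every update preserves soundness by
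Proposition~\ref{prop:sound}.

Suppose the round changes nothing on $F$, and let $(x',y')$ be the result of its
sweep. When the sweep visits $p$, every defined atom in a body for $p$ has its
final status, because it lies in $F$ or has already been visited. Hence
\[
\Psi(x',y')_1\subseteq x'\qquad\text{and}\qquad y'\subseteq\Psi(x',y')_2 .
\]
We claim that $y'\subseteq U(x')$. For atoms in $F$ this holds because the round
removes none of them. For $p\in y'\setminus F$, use induction along the
topological order. All atoms of $y'$ that occur in bodies for $p$ lie in $U(x')$.
So $p\in\Psi(x',y')_2$ implies $p\in\Psi(x',U(x'))_2=U(x')$. This proves the claim.
The round therefore returns $(x',y')$, which equals $(x^*,y^*)$ by
Proposition~\ref{prop:sound}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:levels}]
By induction on $(t,v)$, we have $V_{t-1}(v)\le V_t(v)$, and $V_t$ lies below the
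least fixpoint of the network. For $t\ge0$, the vector $V_t$ depends only on the
restriction of $V_{t-1}$ to $F$. The restrictions of $V_{-1},\dots,V_k$ to $F$ form
a chain of $k+2$ subsets of $F$. So $V_{t-1}$ and $V_t$ agree on $F$ for some
$t\le k$. Then $V_t$ is a fixpoint, necessarily the least one, and $V_k=V_t$.

Enlarging $x$ can only change nodes without inputs from true to false. So it can
only decrease each $V_t$ and increase each level.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lift}]
Write $L=L_x$. Every active word inserted by a step has a larger name than the
word removed by that step. For a message from $v$ to $v'$, this holds because
$\delta(v)=1$ or $v<v'$. Hence active words are removed in nondecreasing order of
their names. All words with a given name are present before the first of them is
removed, and the messages are removed before the record. Between steps, each node
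$v$ has exactly one record. It is tested at the consecutive times
$\ell(v),\ell(v)+1,\dots$ until it fires or its time is $k+1$.

We prove by induction over the tests that, when $v$ is tested at time $t$,
\begin{enumerate}
\item[(a)] $t\le L(v)$, and
\item[(b)] bit $j$ of the mask in the register is $V_{t-\delta(u)}(u)$, where $u$
is the $j$-th input of $v$.
\end{enumerate}
Together these say that the test evaluates $V_t(v)$, and so succeeds exactly when
$t=L(v)$.

Claim (a) holds because $\ell(v)\le L(v)$ and all earlier tests of $v$ failed,
which by induction happens only before time $L(v)$.

For (b), suppose first that bit $j$ is set. Then $u$ has fired, by induction at
time $L(u)$. Its message had a time between $L(u)+\delta(u)$ and $t$. Hence
$V_{t-\delta(u)}(u)=1$. Conversely, suppose that $L(u)+\delta(u)\le t$. Then
$(L(u),u)$ is smaller than $(t,v)$. If the record of $u$ were still open at the
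start of this step, its time would be at most $L(u)$ by induction. It would then
be smaller than the removed word, which is impossible. So $u$ has fired, and has
sent a message with name $(t',v)$, where
$t'=\max\{\ell(v),L(u)+\delta(u)\}$. Since $\ell(v)\le t'\le t$, the node $v$ is
tested at time $t'$. The message sets bit $j$ for that test, and the record keeps
the bit for all later tests. This proves (b).

It follows that $\ell\le\ell'\le L$. If no active word is left at the end, every
node has fired at its level or has time $k+1$, so $\ell'=L$. Otherwise, each of
the at least $4N$ steps removed an active word. At most $N$ of these steps were
successful tests, and at most $2N$ removed messages. So at least $N$ were failed
tests, and each of those raised the time of a record by one.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:queue}]
Two selection circuits, one of them applied to the complemented words, split a
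multiset of $M\le3s$ words into its $r$ smallest words and the rest. This takes
$O(Mw)$ gates.

Consider $r$ steps that start from a multiset $X\uplus Y$, where $X$ consists of
the $r$ smallest words. We claim that they can be carried out on $X$ alone, leaving
$Y$ untouched. Indeed, before each of these steps, fewer than $r$ words have been
removed. So some original word of $X$ is still present, and it is no larger than
any word of $Y$.

We build circuits $Q_r$ that take the register and $r$ words, perform $r$ steps,
and return the register and $3r$ words. The circuit $Q_1$ is given. The circuit
$Q_{2r}$ applies $Q_r$ to the $r$ smallest of its $2r$ words, after which there
are $4r$ words. It then applies $Q_r$ to the $r$ smallest of those, after which
there are $6r$. It is correct by the claim, and $|Q_{2r}|\le2|Q_r|+O(rw)$. The
bound on $|Q_s|$ follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:liftsize}]
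Write the index $j$ in each triple as a $\lambda$-bit mask. Words then have
$w=O(\lambda+\log m)$ bits, and we may assume $w\ge\log(3s)$. The initial records
are obtained from $I$, $x$ and $\ell$ by fixed wiring and $O(Nw)$ gates.

As padding we use the word that consists of ones only. We choose the encoding so
that this word is closed and its node field exceeds $N$. Pad the initial multiset
to $s$ words, and pad the insertions of each step to three words. Since padding is
never active, the result does not change. A step consists of a constant number of
comparisons, increments and multiplexers on $w$ bits, and at most one $G$-gate. So
it takes $O(w)$ gates, and Lemma~\ref{lem:queue} gives $O(sw\log s)$ gates for all
steps.

Finally, reorder the fields of the $3s$ resulting words, and sort them so that
records come first, by increasing node. Splitting recursively at the median does
this with $O(sw\log s)$ gates. The first $N$ words are now the records of the nodes
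$1,\dots,N$, and their times are the output. As $s=O(m)$, the bound follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:anytime}]
We show that each of the three assignments preserves the invariant that $(x,y)$ is
sound and $\ell\le L_x$. The invariant holds initially. The sweep preserves it by
Propositions~\ref{prop:round} and~\ref{prop:levels}, since $x$ only grows. The
call to $\Lift$ preserves it by Proposition~\ref{prop:lift}. The last assignment
preserves it because
\[
y^*\subseteq U(x)=\{p\mid L_x(p)\le k\}\subseteq\{p\mid\ell(p)\le k\}.
\]
No assignment makes $(x,y)$ less precise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $I$ and $G$. By Proposition~\ref{prop:anytime}, all pairs that occur are
sound, and Proposition~\ref{prop:lift} applies in every layer. Call a layer
\emph{complete} if its call to $\Lift$ returns $L_x$. By
Proposition~\ref{prop:levels}, a complete layer performs exactly one round on
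$(x,y)$.

The sum $\sum_v\ell(v)$ starts at $0$, never decreases and is at most $(k+1)N$.
Each incomplete layer raises it by at least $N$. So at most $k+1$ layers are
incomplete, and at least $k+1$ of the $2k+2$ layers are complete.

Sound pairs satisfy $x\subseteq x^*\subseteq y^*\subseteq y$. An atom can therefore
be added to $x$ or removed from $y$, but not both, and at most $k$ layers change
anything on $F$. Hence some complete layer changes nothing on $F$. By
Proposition~\ref{prop:round} it returns $(x^*,y^*)$, and by
Proposition~\ref{prop:anytime} the later layers keep this pair.

A layer consists of the circuit of Proposition~\ref{prop:liftsize} and
$O(m\log m)$ further gates, which gives the size bound. The final equivalence is
the definition of $\models_{\mathit{wf}}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:aft}]
Let $D$ be the given set. Introduce an atom for each gate, defined by one rule for
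a conjunction and by two rules for a disjunction. A bit of $x$ is read as an atom
of $D$, and a negated bit of $y$ as a negated atom of $D$. Define each atom of $D$
by the corresponding output. This program has size $O(m)$ and feedback set $D$.

Let $U'$ be its operator and $U$ that of $A$. Among the defined atoms, only those
of $D$ occur negated, so $U'(z)\cap D=U(z\cap D)$ for all $z$. Iterating from
$\emptyset$ shows that the well-founded model of the program restricts on $D$ to
the well-founded fixpoint of $A$. Now apply Theorem~\ref{thm:main}.
\end{proof}

\subsection{The Lower Bound with External Atoms}

\begin{proof}[Proof of Theorem~\ref{thm:blackbox}]
Let $T,B\ge16$ be powers of two, and put $\mu=TB$ and $w=4\log\mu\ge32$. We first
construct a program that needs $\Omega(T\mu/\log\mu)$ gates when $\mu$ is large.

\medskip\noindent\emph{The program.}
A \emph{register} for a bit string has two atoms per bit, called \emph{rails}, one
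for each value of the bit. It \emph{holds} a string if exactly the matching rails
are true, and it is \emph{empty} if no rail is true.

There are $T$ \emph{banks} with $B$ \emph{cells} each. Each cell $a=(b,j)$ has a
$w$-bit register $P_a$ of parameters. A \emph{memory} $M$ assigns a string
$M[a]\in\{0,1\}^w$ to each cell, and so determines an interpretation of the
parameters.

Take a nonblocking network with inputs $\mathit{in}(b)$ and outputs
$\mathit{out}(b)$, one for each bank $b$. A \emph{token} $(z,j,\rho)$ consists of a
key $z\in\{0,1\}^w$, an index $j\le B$ and a route $\rho$. The route lists the
edges of a path and is padded to a fixed length by repeating the last edge. A token
has $O(\log^2\mu)$ bits. The defined atoms form a token register $R_v$ for each
vertex $v$, and a $w$-bit register $C_b$ for each bank. For each rail $r$, edge
$(v,v')$, position $i$ and cell $(b,j)$, the rules are
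\begin{align*}
R_{v'}.r&\leftarrow R_v.r\wedge[\text{entry $i$ of the route in $R_v$ is $(v,v')$}],\\
C_b.r&\leftarrow P_{(b,j)}.r\wedge[\text{the index in $R_{\mathit{out}(b)}$ is $j$}],\\
R_{\mathit{in}(b)}.r&\leftarrow G(r,\ \text{key of }R_{\mathit{out}(b)},\ C_b).
\end{align*}
Each bracket is a conjunction of $O(\log\mu)$ rails. The argument $r$ of $G$ is a
register of constants that holds the number of the rail. Finally, facts make
$R_{\mathit{out}(1)}$ hold a token with key $z_1=0^w$ and index $1$. The program
has $O(T\log^4\mu)$ defined atoms, size $O(\mu\log^6\mu)$ and
$\lambda=O(\log\mu)$.

\medskip\noindent\emph{The external functions.}
Let $H$ be a partial map from pairs $(z,c)$ of $w$-bit strings to tokens. Define
$G_H$ as follows. If both rails of some bit of the argument are true, the value is
$1$. If the argument holds a triple $(r,z,c)$, we say that $(z,c)$ is
\emph{queried}, and the value is $1$ exactly when $H(z,c)$ is defined and has rail
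$r$ true. In all other cases the value is $0$. This function is monotone.

A \emph{history} of length $t$ consists of
\begin{itemize}
\item cells $a_i=(b_i,j_i)$ in distinct banks, for $i\le t$, with $a_1=(1,1)$;
\item distinct keys $z_1,\dots,z_t$ and strings $c_1,\dots,c_t\in\{0,1\}^w$;
\item vertex-disjoint paths $\rho_{i+1}$ from $\mathit{in}(b_i)$ to
$\mathit{out}(b_{i+1})$, for $i<t$.
\end{itemize}
Its \emph{table} $H$ is defined only by
$H(z_i,c_i)=(z_{i+1},j_{i+1},\rho_{i+1})$ for $i<t$. A memory \emph{fits} the
history if $M[a_i]=c_i$ for all $i\le t$.

For a fitting memory and $G=G_H$, the least model is as follows. The register
$R_{\mathit{out}(1)}$ holds the initial token, each $C_{b_i}$ holds $c_i$, the
registers along $\rho_{i+1}$ hold $H(z_i,c_i)$, and all others are empty. Indeed,
these values are derived one after another, and they are closed under the rules
because the paths are disjoint. In particular, $R_{\mathit{in}(b_t)}$ is empty. It
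is not empty under the table of any extension of the history to length $t+1$ that
the memory fits.

\medskip\noindent\emph{The adversary.}
Put $\sigma=\lfloor\mu/\lambda\rfloor$, and suppose that a circuit with at most
$(T/2-1)\sigma\le\mu^2$ gates compiles the program. Cut its gates, in topological
order, into $T/2-1$ segments of at most $\sigma$ gates. We prove the following for
$t=1,\dots,T/2$.
\begin{quote}
There are a history of length $t$, with table $H$, and a set $X$ of at least
$2^{w(\mu-2t)}$ fitting memories, such that for $M\in X$ and $G=G_H$ no gate in
the first $t-1$ segments queries $(z_t,c_t)$.
\end{quote}
For $t=1$, take any $c_1$ and all fitting memories. Now assume the statement for
some $t<T/2$.

Each memory causes at most $\mu^2$ queries, and there are at least
$\mu^4-T\ge2\mu^2$ unused keys. So there is an unused key $z$ that, for at least
half of the memories in $X$, occurs in no query of the first $t-1$ segments. Let
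$X'$ be the set of these memories. Since $2t\le T\le\mu/16$, we have
$|X'|\ge2^{15w\mu/16-1}$.

Let $\mathcal A$ be the set of cells in unused banks, so $|\mathcal A|\ge\mu/2$.
For each $a=(b,j)\in\mathcal A$, fix a path $\rho$ from $\mathit{in}(b_t)$ to
$\mathit{out}(b)$ that avoids the earlier paths. Let $H^a$ extend $H$ by
$H^a(z_t,c_t)=(z,j,\rho)$. For $M\in X'$, the first $t-1$ segments compute the same
values under $H^a$ as under $H$, since they never query $(z_t,c_t)$. Thus the at
most $\sigma\lambda\le\mu$ bits $W(M)$ that segment $t$ reads from outside do not
depend on $a$. The queries of segment $t$ under $H^a$ are determined by $W(M)$ and
$a$.

Call $a\in\mathcal A$ \emph{exposed} for $M$ if segment $t$ queries $(z,M[a])$
under $H^a$. A memory in $X'$ with at least $\mu/4$ exposed cells is determined by
four things: the bits $W(M)$, a set of $\mu/4$ exposed cells, a gate of segment $t$
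for each of these cells, and the contents of the other cells. The number of such
memories is therefore at most
\[
2^\mu\cdot2^\mu\cdot\sigma^{\mu/4}\cdot2^{3w\mu/4}\le2^{7w\mu/8}\le|X'|/2,
\]
where we used $\log\sigma\le w/4$ and $w\ge32$. For every other memory in $X'$, at
least half of the cells in $\mathcal A$ are unexposed. So some cell $a$ is
unexposed for at least a quarter of $X'$. Among those memories, keep the ones with
the most frequent value $c$ of $M[a]$. At least
$|X|/2^{w+3}\ge2^{w(\mu-2t-2)}$ memories remain. Extending the history by $a$, $z$,
$c$ and the path chosen for $a$ proves the statement for $t+1$.

For $t=T/2$, take $M\in X$. No gate at all queries $(z_t,c_t)$. So the outputs do
not change if we pass to the table of an extension of the history that $M$ fits.
Such an extension exists, and it changes the least model. This is a contradiction.
Hence $\Omega(T\mu/\log\mu)$ gates are needed.

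\medskip\noindent\emph{Choice of $T$ and $B$.}
Put $K=C\log^6m$ for a large constant $C$. If $n\ge16K$, let $T$ be the largest
power of two not exceeding $n/K$. Let $B$ be $16$ times the largest power of two
not exceeding $m/n$. Then $4m/K\le\mu\le16m/K$. The program has at most $n$ defined
atoms and size at most $m$, and it needs $\Omega(nm/\log^{13}m)$ gates. If $n<16K$,
take instead the rules $\goal\leftarrow e_i$ for $\lfloor(m-1)/2\rfloor$ distinct
parameters $e_i$. They need $\Omega(m)$ gates, which suffices.
\end{proof}

\subsection{The Monotone Lower Bound}

\begin{proof}[Proof of Theorem~\ref{thm:monotone}]
We may assume $\varepsilon<1$. If $k\le m^{\varepsilon/2}$, the disjunction of
parameters from the end of the previous proof suffices. Otherwise, put
\[
\eta=\varepsilon/20,\qquad \kappa=\lceil3/\eta\rceil,\qquad
\Delta=3\kappa+1,\qquad q=\lceil m^\eta\rceil .
\]
Let $T$ be the largest power of two not exceeding $km^{-4\eta}$, and let
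$B=\lfloor m^{1-4\eta}/T\rfloor\ge1$. Implied constants may depend on
$\varepsilon$.

\medskip\noindent\emph{The program.}
Take a nonblocking network with $T$ inputs and outputs. For each $b\le T$, add $B$
directed paths from output $b$ to input $b$, each through $\Delta$ new vertices.
Each such group of $\Delta$ vertices is a \emph{cell} of \emph{bank} $b$.

A \emph{tour} is a simple path that begins with a whole cell, ends with a whole
cell, and passes through one cell of each bank. By the nonblocking property, every
order of the banks and every choice of cells is realised by a tour. So tours
realise $T!\,B^T$ different sequences of cells.

Each vertex $v$ has \emph{positions} $p_{v,i}$ and $h_{v,i}$ for
$1\le i\le\kappa+1$. We write $h_v$ for $h_{v,\kappa+1}$. For all vertices $v$ and
edges $(v,v')$, consider the schemes
\begin{gather*}
p_{v,i}\leftarrow\ ,\qquad
h_{v,1}\leftarrow p_{v,1},\qquad
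h_{v,i}\leftarrow h_{v,i-1}\wedge p_{v,i}\quad(i>1),\\
p_{v',i}\leftarrow p_{v,i}\wedge h_v,\qquad
\goal\leftarrow h_v .
\end{gather*}
Each position has $q$ atoms of its own. Let $V$ be the set of all these atoms. The
program contains every instance of a scheme obtained by replacing each position by
one of its atoms, with a fresh parameter $e$ added to the body. Let $C_e$ be this
instance read as a clause over $V$, omitting $e$ and $\goal$.

The program has size $O(q^3(T\log^2T+TB))\le m$. The $O(qT)\le k$ atoms at the
inputs of the network form a feedback set. For $y\in\{0,1\}^V$, let
$I_y=\{e\mid y\models C_e\}$. Under $I_y$, the assignment $y$ with $\goal$ false is
a model of the rules, so $\goal$ is false in the least model.

Suppose a monotone circuit with $S\le m^2$ gates computes $\goal$. As this function
is not constant, we may assume that the circuit contains no constants. We call its
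inputs and gates \emph{nodes}.

\medskip\noindent\emph{Approximating the nodes.}
A \emph{term} is a consistent set of at most $2\kappa$ literals over $V$, and a set
of terms is read as a disjunction of conjunctions. Put
$r=(2\kappa+1)\lceil4^{\kappa+1}\ln m\rceil$. We assign a set of terms $D_g$ to
each node $g$.

For an input $e$, let $D_e$ consist of the single literals of $C_e$. For a gate
$g=g_1\vee g_2$, start from $D_{g_1}\cup D_{g_2}$. For a gate $g=g_1\wedge g_2$,
start from those unions of a term of $D_{g_1}$ and a term of $D_{g_2}$ that are
again terms. In both cases, as long as $r$ of the terms form a sunflower, replace
them by its core. By the sunflower lemma, each $D_g$ has at most $J$ terms and
mentions at most $J$ atoms, for some $J=(\log m)^{O(1)}$. Each replacement reduces
the number of terms, so there are at most $m^3$ replacements in total.

Choose $y$ uniformly at random. The petals of a sunflower are disjoint sets of
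literals, so each shares an atom with at most $2\kappa$ others. Hence at least
$r/(2\kappa+1)$ petals have pairwise disjoint atoms. The probability that $y$
satisfies the core but none of the $r$ terms is thus at most
$(1-4^{-\kappa})^{r/(2\kappa+1)}\le m^{-4}$. With probability at least $1-1/m$,
this happens for no replacement. In that case, by induction on $g$, whenever $y$
satisfies $D_g$ the node $g$ is true under $I_y$. The output is false under every
$I_y$, while each term is satisfied with probability at least $4^{-\kappa}>1/m$.
So the output node has no terms.

\medskip\noindent\emph{Restricting to a tour.}
Fix a tour $v_1,\dots,v_\nu$. For each position at a vertex of the tour, choose one
of its atoms uniformly and independently. Let $Z$ be the set of chosen atoms. A
given $D_g$ mentions more than $\kappa$ atoms of $Z$ with probability at most
$(J/q)^{\kappa+1}\le J^{\kappa+1}m^{-3}$. There are at most $2m^2$ nodes, so we can
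fix a choice of $Z$ for which this happens at no node. From now on, we identify the
positions on the tour with their atoms in $Z$.

Let $I$ consist of the parameters of the following instances over $Z$: the facts at
$v_1$, the rules for all $h_{v_t,i}$, the rules for the edges of the tour, and the
rule for $\goal$ at $v_\nu$. Then $\goal$ is true under $I$.

Let $E_g$ consist of the terms of $D_g$ all of whose atoms lie in $Z$. It mentions
at most $\kappa$ atoms. For $e\in I$, the set $E_e$ is equivalent to $C_e$. For a
gate $g=g_1\circ g_2$, the formula $E_{g_1}\circ E_{g_2}$ implies $E_g$. Indeed, a
consistent union of a term of $E_{g_1}$ and a term of $E_{g_2}$ has at most
$2\kappa$ literals and so is not discarded, and replacements only shrink terms.

\medskip\noindent\emph{Walking down the circuit.}
Say that $g$ \emph{touches} $t$ if $E_g$ mentions an atom at $v_t$. Call
$\alpha\in\{0,1\}^Z$ \emph{$t$-critical} if two conditions hold. First, $h_{v_t}$
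is its only false atom at $v_1,\dots,v_t$. Second, it satisfies all clauses $C_e$
with $e\in I$, except the one with head $h_{v_t}$. We maintain a triple
$(g,t,\alpha)$ such that
\begin{quote}
$g$ is true under $I$, $g$ does not touch $t$, $\alpha$ is $t$-critical, and
$\alpha$ falsifies $E_g$.
\end{quote}
We start at the output, with $t=\nu$ and with only $h_{v_\nu}$ false. The node $g$
is never an input. For if it were, $\alpha$ would falsify its clause, so this
clause would have head $h_{v_t}$ and $g$ would touch $t$. Let $g_1$ and $g_2$ be
the children of $g$.

Suppose neither child touches $t$. Some child $g_i$ is true under $I$ and has
$E_{g_i}$ falsified by $\alpha$. For a disjunction, both $E_{g_i}$ are falsified
and one child is true. For a conjunction, both children are true and one $E_{g_i}$
is falsified. We move to this child.

Suppose instead that a child touches $t$. We \emph{mark} the pair $(g,t)$, and stop
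if $t\le\Delta$. Otherwise, choose $t'$ with $t-\Delta\le t'<t$ that none of
$g,g_1,g_2$ touches. This is possible since they touch at most $3\kappa$ indices.
Also choose $i\le\kappa+1$ such that $E_g$ mentions no atom of the form $p_{v,i}$.
Change $\alpha$ by making the following atoms false:
\[
h_{v_t,j}\quad(j\ge i),\qquad p_{v_s,i}\quad(t'<s\le t),\qquad h_{v_{t'}}.
\]
None of them is mentioned by $E_g$, so $E_g$ is still falsified. The clause for
each of them, except $h_{v_{t'}}$, has a false body atom in this same list. Every
other clause of $I$ keeps its true head or its false body atom. So the new
assignment is $t'$-critical. We replace $t$ by $t'$ and move to a child as in the
first case.

The walk cannot go on forever, so it stops with a mark at some $t\le\Delta$. The
marked indices begin at $\nu$ and decrease by at most $\Delta$ at a time. Each cell
of the tour occupies $\Delta$ consecutive indices, and therefore contains a marked
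one. The marks belong to distinct gates, in reverse topological order.

\medskip\noindent\emph{Counting.}
Go through the gates in topological order. For each gate $g$, list the cells that
contain an atom mentioned by $D_{g_1}$ or $D_{g_2}$. The resulting list has length
at most $2JS$ and does not depend on the tour. By the previous step, the sequence
of cells of every tour is a subsequence of it. Hence
\[
\frac{(2JS)^T}{T!}\ \ge\ \binom{2JS}{T}\ \ge\ T!\,B^T .
\]
Since $T!\ge(T/3)^T$, this gives
$S\ge T^2B/(18J)=\Omega(km^{1-8\eta}/J)$. For large $m$, this is at least
$km^{1-\varepsilon}$.
\end{proof}

\end{document}
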